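# Sharp bounds for the hull numbers of torus links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u(p,q)$ be the hull number of the $(p,q)$-torus link, $2\le p\le q$. Izmestiev proved $u(p,q)\ge p/2$ and conjectured that $u(p,q)=p$ for large $q$. We prove $u(p,q)\ge 3p/5$, which is sharp even for knots. We prove the conjecture and show that its threshold has order exactly $p^2$. We also show that $u(p,mp)=\lceil 3mp/(3m+2)\rceil$ for $m=2$ and for all $m\ge 40$.

## 1. Introduction

Let $L\subset\mathbb R^3$ be a link of finite total curvature, for example a smooth or polygonal one. Its *$n$-th hull* is the set of points $c$ such that every plane through $c$ meets $L$ at least $2n$ times. As in [CKKS], a component of the intersection counts once if $L$ crosses the plane there, and twice otherwise. The *hull number* of a link type is the largest $n$ such that every representative has nonempty $n$-th hull. We write $u(p,q)$ for the hull number of the torus link $T(p,q)$, always with $2\le p\le q$.

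**Previous results.** Cantarella, Kuperberg, Kusner and Sullivan [CKKS] proved that nontrivial links have hull number at least 2. They also bounded the hull number by the bridge number, so $u(p,q)\le p$. Izmestiev [I] proved:

- $u(p,q)\ge p/2$ in general, and $u(p,q)\ge 3p/5$ if $p$ divides $q$;
- $u(p,p)=\lceil 3p/5\rceil$, $u(3,4)=2$ and $u(5,6)=3$.

He conjectured that $u(3,6)=3$, and that for every $p$ one has $u(p,q)=p$ for all sufficiently large $q$. I know of no later improvement of these bounds, and of no proof of these conjectures.

**New results.**

**Theorem A.** *For all $2\le p\le q$ we have $u(p,q)\ge\lceil 3p/5\rceil$. Equality holds if $q\le 2\lceil 3p/5\rceil$, and in particular for all the knots $T(p,p+1)$.*

**Theorem B.** *If $q\ge 2p(p+1)$, then $u(p,q)=p$. If $q\le\frac23(p-1)^2$, then $u(p,q)<p$.*

**Theorem C.** *For all integers $p,m\ge2$,*
$$\Big\lceil \frac{3p}4\Big\rceil\le u(p,mp)\le\Big\lceil\frac{3mp}{3m+2}\Big\rceil .$$
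*The upper bound is an equality for $m=2$ and for every $m\ge40$. In particular, $u(3,6)=3$.*

The formula in Theorem C also holds for $m=1$, by [I]. I do not prove it for $3\le m\le 39$.

**Methods.** As in [I], Helly's theorem reduces the problem to four half-spaces. Theorem A then follows from Scott's inequality [S], applied to a representation that sends meridians to pseudo-reflections. Cornwell [C] constructed such representations for torus knots; we use Levelt's companion matrices (see [BH]). Theorem B uses one-sided surfaces in a solid torus, in the spirit of Bredon–Wood [BW] and Jaco–Rubinstein–Tillmann [JRT]. Theorem C also uses a variant of the syllable-length lemma of Appel and Schupp [AS].

## 2. Preliminaries

We work in $S^3=\mathbb R^3\cup\{\infty\}$ and add $\infty$ to every unbounded closed polyhedron. All objects are tame. Discs and boundaries of balls used to cut a link are transverse to it.

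Write $S^3=X\cup_TY$, where $X$ and $Y$ are solid tori with common boundary $T$. Let $\mu,\lambda\in H_1(T)$ be the boundaries of meridian discs of $X$ and $Y$ respectively. The link $L=T(p,q)$ consists of parallel essential curves on $T$ with total class $p\lambda+q\mu$. Put $G=\pi_1(S^3\setminus L)$.

### Small balls

Following [I], call a ball $B$ *large* if $\pi_1(B\setminus L)\to G$ is onto, and *small* otherwise. A ball contained in a small ball is small. The next lemma extends an argument of [I, §4].

**Lemma 1.** *If $B$ is small, then the complementary ball is large. For every position of $T\supset L$ transverse to $\partial B$, the set $T\cap B$ lies in a union of disjoint discs of $T$.*

*Proof.* We first show that a ball $B'$ is large if its interior contains a simple closed curve $c\subset T$ of class $\mu$ or $\lambda$. The two cases are symmetric, so let $c$ have class $\mu$ and be transverse to $L$.

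Let $\tilde E$ be the connected cover of $S^3\setminus L$ corresponding to the image of $\pi_1(B'\setminus L)$. A thin annulus $c\times[-1,1]$ crossing $T$, with the points of $L$ removed, lifts to $\tilde E$. The lift meets one component $\tilde X$ of the preimage of $X\setminus L$, and one component $\tilde Y$ of the preimage of $Y\setminus L$.

Since $\mu$ generates $\pi_1Y$, the cover $\tilde Y$ has degree one. The lift of $c\setminus L$ therefore meets every component of $\partial\tilde Y$. It also meets every component of $\partial\tilde X$, because $c$ lifts to a meridian in any connected cover of $X$, and this meridian crosses every lift of an annulus of $T\setminus L$. So $\partial\tilde X=\partial\tilde Y$. Hence $\tilde E=\tilde X\cup\tilde Y$ has degree one, and $B'$ is large.

Now let $B$ be small. A curve of $T\cap\partial B$ has linking number zero with its push-off in $T$. For a curve of class $a\lambda+b\mu$ this linking number is $\pm ab$. An essential such curve would thus have class $\pm\mu$ or $\pm\lambda$, and pushing it into $B$ would make $B$ large. So all these curves bound discs in $T$. The complement of the maximal discs is connected and contains a curve of class $\mu$. It must therefore lie outside $B$, and the complementary ball is large. ∎

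### A representation

The Artin presentation of the closed braid $(\sigma_1\cdots\sigma_{p-1})^q$ can be written as
$$G=\langle g_j\ (j\in\mathbb Z)\mid g_{j+q}=g_j,\quad g_j\cdots g_{j+p-1}=g_{j+1}\cdots g_{j+p}\rangle ,$$
where the $g_j$ are meridians. Let $A$ and $C$ be the companion matrices of
$$t^p-1\qquad\text{and}\qquad\prod_{j=1}^{p}\big(t-2e^{2\pi ij/q}\big).$$
Then $A^p=I$ and $A-C$ has rank one. Also $C^q=2^qI$, since $p\le q$ makes the eigenvalues of $C$ distinct.

Send $g_j$ to $C^j(AC^{-1})C^{-j}$. Any $p$ consecutive generators then have product $A^pC^{-p}=C^{-p}$, so this defines a representation of $G$. Let $W$ be its direct sum with its dual. Then:

- $\dim W=2p$, and $W$ has an invariant nondegenerate symmetric bilinear form;
- $g-1$ has rank 2 on $W$ for every meridian $g$;
- $g_1\cdots g_p-1$ is invertible on $W$.

Take $\infty$ as base point. For a polyhedron $Z\ni\infty$ with $Z\setminus L$ connected, let $G_Z\subset G$ be the image of $\pi_1(Z\setminus L)$. Put
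$$U(Z)=\sum_{g\in G_Z}\operatorname{im}(g-1)\subset W .$$
It suffices to sum over generators of $G_Z$. The fixed space of $G_Z$ is $U(Z)^\perp$. A large ball has $U=W$. By van Kampen's theorem, $U(Z\cup Z')=U(Z)+U(Z')$ if $(Z\cap Z')\setminus L$ is connected.

**Lemma 2.** *(a) Let $D$ be a disc with boundary loop $g\in G$ based at $\infty$. If a subspace $U'$ contains $\operatorname{im}(g-1)$, then*
$$\dim(U'+U(D))\le\dim U'+|L\cap D|.$$

*(b) Let $B$ be a ball with $\infty\in\partial B$ whose complementary ball is large. Then $U(B)=U(\partial B)$ and $\dim U(B)\le|L\cap\partial B|$.*

*Proof.* (a) This is Scott's argument. Let $k=|L\cap D|$. Choose meridians $h_1,\dots,h_k$ generating $G_D$ with product $g$, and put $h_{k+1}=g^{-1}$. Consider the maps
$$W\longrightarrow\bigoplus_{i=1}^{k+1}\operatorname{im}(h_i-1)\longrightarrow W$$
given by $w\mapsto((h_i-1)w)_i$ and $(w_i)\mapsto\sum_i h_1\cdots h_{i-1}w_i$. Their composition telescopes to zero. The first has kernel $U(D)^\perp$. The second has image $U(D)$, because $h_1\cdots h_{i-1}w\equiv w$ modulo $\sum_{j<i}\operatorname{im}(h_j-1)$.

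Thus $2\dim U(D)\le 2k+r$, where $r=\operatorname{rank}(g-1)$. Since $\dim(U'\cap U(D))\ge r$, the claim follows.

(b) Let $B'$ be the complementary ball. Van Kampen's theorem gives a surjection $G\to G_B*_{G_{\partial B}}G_{B'}$, whose composition with the natural map back to $G$ is the identity. So it is an isomorphism, and $G_B\cap G_{B'}=G_{\partial B}$. As $G_{B'}=G$, we get $G_B=G_{\partial B}$. Now apply (a), with $U'=0$, to $\partial B$ minus a disc disjoint from $L$. ∎

By Lemma 1, part (b) applies when $B$ is small. It also shows that a plane meeting $L$ transversally in fewer than $2p$ points has a small side.

### Four half-spaces

**Lemma 3.** *Suppose $n=u(p,q)<p$. Then there are a polygonal representative $L$ and barycentric coordinates $x_1+x_2+x_3+x_4=1$ on $\mathbb R^3$, in general position with respect to $L$, such that each $H_i=\{x_i\ge0\}$ is small and $|L\cap\partial H_i|\le2n$.*

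*Proof.* Take a representative with empty $(n+1)$-st hull. It has an isotopic inscribed polygon [M], and no plane meets this polygon more often [CKKS, Lemma 2]. So assume that $L$ is polygonal. Call a half-space *good* if it is small and its boundary misses the vertices of $L$ and meets $L$ at most $2n$ times.

Any point $c$ lies on a plane $\{z=0\}$ meeting $L$ at most $2n$ times. For small $\varepsilon>0$, the planes $z=\pm\varepsilon$ miss the vertices and also meet $L$ at most $2n$ times. We claim that $\{z\le\varepsilon\}$ or $\{z\ge-\varepsilon\}$ is small.

To see this, move $L$ vertically inside $\{|z|<\varepsilon\}$ so that it meets $\{z=0\}$ transversally in at most $2n$ points. Do this so that, within the slab, all local maxima lie above this plane and all local minima lie below it. One side of the plane is now small, say $\{z\le0\}$. Passing local maxima adds no generators to the fundamental group, so $\{z\le\varepsilon\}$ is small too.

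The interiors of good half-spaces therefore cover $\mathbb R^3$. Half-spaces disjoint from $L$ are good, so by compactness finitely many suffice. By Helly's theorem, at most four suffice. By Farkas' lemma, a nonnegative combination of their defining affine functions equals 1. Discard zero terms and split terms if necessary, to get four functions $x_i$ with sum 1 that define good half-spaces. Goodness is an open condition, so a generic perturbation preserving the sum finishes the proof. ∎

A *foam* is a decomposition of $S^3$ into four balls $V_i$ homeomorphic to the standard one, $V_i=\{x_i=\max_jx_j\}$. It has two vertices, four edges and six *pages* $P_{ij}=V_i\cap V_j$. Each page is a bigon. We require $L$ to miss the edges and to cross the pages transversally. For a sublink $J$, let $\ell(J)$ be the number of its points on the pages.

Every ordering of the half-spaces of Lemma 3 gives a foam with $V_i\subset H_i$: let $V_i$ be the closure of $H_i$ minus the earlier half-spaces. A point of $L\cap\partial H_i$ lies in the interior of some other $H_j$, and it can lie on a page only if $i$ precedes $j$. For a uniformly random ordering we therefore have
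$$\mathbb E\,\ell(J)\le\tfrac12\sum_i|J\cap\partial H_i| .\tag{1}$$

## 3. The lower bound in Theorem A

Assume $n=u(p,q)<p$ and apply Lemma 3. By Lemma 2, $\dim U(H_i)\le2n$.

Call a pair $\{i,j\}$ large if the ball $H_i\cup H_j$ is large. By Lemma 1, each of the three splittings of $\{1,2,3,4\}$ into two pairs contains a large pair. Three such pairs, one from each splitting, form a star or a triangle. A triangle together with any further pair contains a star. So after relabelling, either all three pairs $\{i,4\}$ are large or none is.

In both cases we use the foam
$$V_4=H_4,\qquad V_i=\{x_4\le0,\ x_i=\max(x_1,x_2,x_3)\}\subset H_i\quad(i=1,2,3).$$

**Case 1: all pairs $\{i,4\}$ are large.** Put $d=\dim U(H_4)$. We have $U(H_i)+U(H_4)=W$ and $U(P_{i4})\subset U(H_i)\cap U(H_4)$. Hence $\dim U(P_{i4})\le d+2n-2p$. By Lemma 2(b), the three spaces $U(P_{i4})$ span $U(H_4)$. Thus $d\le3(d+2n-2p)$, which gives
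$$6p\le2d+6n\le10n.$$

**Case 2: no pair $\{i,4\}$ is large.** For $\{i,j,k\}=\{1,2,3\}$ the ball $V_k\cup V_4$ is small, so $V_i\cup V_j$ is large. With $d_i=\dim U(V_i)\le2n$, this gives
$$\dim U(P_{ij})\le d_i+d_j-2p .$$
The three pages $P_{i4}$ partition $\partial H_4$, so we may assume $|L\cap P_{14}|\le2n/3$. By Lemma 2(b),
$$U(V_1)=U(P_{12})+U(P_{13})+U(P_{14}).$$
The boundary of $P_{14}$ lies in $P_{12}\cup P_{13}$. So Lemma 2(a) applies with $U'=U(P_{12})+U(P_{13})$ and yields
$$d_1\le(d_1+d_2-2p)+(d_1+d_3-2p)+\tfrac23n .$$
Hence $4p\le d_1+d_2+d_3+\frac23n\le\frac{20}3n$.

In both cases $n\ge3p/5$. ∎

## 4. The upper bounds

The following lemma is the tetrahedral construction of [I, §5].

**Lemma 4.** *If a link meets each ball of a foam in a trivial tangle with at most $n$ arcs, then its hull number is at most $n$.*

*Proof.* Take the foam to be standard. Shrink the $i$-th tangle into the corner $\{x_i\ge 9/10\}$ of the coordinate tetrahedron, with its endpoints on the base of the corner. The rest of the link then consists of segments joining the corners. Since the tangle is trivial, we can arrange that on each of its arcs $x_i$ has one maximum and no other critical point. Each plane $x_i=t$ with $t\ge1/4$ now meets the link at most $2n$ times. Every point lies on such a plane. ∎

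**Proposition 5.** *Let $m\ge1$ and $n\le p$ be integers with $(3m+2)n\ge3mp$ and $(m+1)n\ge q$. Then $u(p,q)\le n$.*

*Proof.* Put $y=p-n$ and $k_0=n-my$. The hypotheses say that $3k_0\ge n$ and $q\le mp+k_0$. Write $n=k_0+k_1+k_2$ with $0\le k_1,k_2\le k_0$.

Let $Y$ be a solid torus of revolution, and let $\theta\in\mathbb R/3\mathbb Z$ be the rescaled angle about its axis. Plug the hole of $Y$ with a thickened disc, attached along an annulus $N\subset T$ around the inner equator. The result is a ball of revolution $B$. The three sectors $V_c=B\cap\{c\le\theta\le c+1\}$, for $c=0,1,2$, and the ball $V_3$ complementary to $B$ form a foam.

Choose an increasing real sequence $(\theta_j)_{j\in\mathbb Z}$ with $\theta_{j+p}=\theta_j+3$. Among $\theta_1,\dots,\theta_p$, put the first $k_0+y$ in $(0,1)$, the next $k_1$ in $(1,2)$, and the last $k_2$ in $(2,3)$.

Draw $p$ segments across $N$ at the angles $\theta_j$. Join them by $p$ disjoint oriented strands across the annulus $T\setminus N$, with $\theta$ increasing linearly from $\theta_{j-q}$ to $\theta_j$ along the $j$-th strand, $1\le j\le p$. The resulting link is $T(p,q)$. Push the segments, and the $y$ strands with $k_0<j\le k_0+y$, slightly into $Y$. Push the other $n$ strands slightly into $V_3$.

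The tangle in $V_3$ is trivial and has $n$ arcs. No component lies in a single sector, since each strand turns fully around the axis. The arcs in a sector $V_c$ are parallel to disjoint arcs in the boundary of the ball $Y\cap V_c$. The sector is obtained from this ball by attaching a ball along a disc disjoint from the link. So these tangles are trivial too.

We count the arcs in $V_c$ by their initial points. Exactly $k_c$ of them enter from $V_3$. For a strand pushed into $Y$ we have $j-q\ge1-mp$, and therefore
$$-3m<\theta_{j-q}<\theta_j<1 .$$
Such a strand enters $V_c$ from the preceding sector at most $m$ times. So $V_c$ contains at most $k_c+my\le n$ arcs, and Lemma 4 applies. ∎

All the upper bounds follow:

- For Theorem A, take $m=1$ and $n=\lceil3p/5\rceil$.
- For Theorem B, take $n=p-1$ and $m=\lfloor2(p-1)/3\rfloor$. Here $p\le q\le\frac23(p-1)^2$ forces $p\ge4$, so $m\ge1$.
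- For Theorem C, take $n=\lceil3mp/(3m+2)\rceil$.

## 5. One-sided surfaces and Theorem B

The next lemma is a weak form of the Bredon–Wood genus bound [BW].

**Lemma 6.** *Let $F\subset Y$ be a compact, connected, properly embedded surface, possibly nonorientable. Suppose it has an odd number of boundary curves essential in $T$, of class $\pm(a\lambda+b\mu)$ with $a$ odd. Then $|b/a|\le2(1-\chi(F))$.*

*Proof.* In an outer collar of $Y$, cap the inessential boundary curves by discs. Cap all but one of the essential curves, in adjacent pairs, by annuli. This does not decrease $\chi$, so we may assume that $\partial F$ is connected.

We induct on $1-\chi(F)\ge0$. If $b=0$ there is nothing to prove. Otherwise take a meridian disc $D$ of $Y$, transverse to $F$, whose boundary meets $\partial F$ in $|b|$ points, all of the same sign. Remove the circles of $F\cap D$ by surgery on $F$, discarding closed components. This does not decrease $\chi$.

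An outermost arc of $F\cap D$ now gives a boundary compression along an arc of $\partial D$. That arc leaves $\partial F$ on one side and returns on the other. Together with a subarc of $\partial F$, it forms a curve $\gamma$ with $\gamma\cdot\partial F=\pm1$. The compressed surface $F'$ has a single boundary curve, of class $2\gamma-\partial F=a'\lambda+b'\mu$.

Thus $F'$ is connected, $\chi(F')\ge\chi(F)+1$, the integer $a'$ is odd, and $|ab'-a'b|=2$. In particular $|b/a-b'/a'|\le2$, which completes the induction. ∎

**Proposition 7.** *Suppose all four balls of a foam are small for $L=T(p,q)$. Let $J\subset L$ be a nonempty sublink, of class $p_J\lambda+q_J\mu$. Then*
$$\frac qp\le2+\frac{\ell(L)}2+\frac{\ell(J)}{2p_J}.$$

*Proof.* **Step 1: position of $T$.** Isotope $T$, keeping $L$ fixed, to be transverse to the foam. Minimize first the number of its points on the edges, and then the number of closed curves in which it meets the pages. The torus cuts each page into compact surfaces, which we call *pieces*. The *corners* of a piece are its points where $T$ meets an edge, together with any vertices of the foam that it contains.

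Consider a piece $R$ that is a disc containing no vertex of the foam.

(i) *If $R$ has two corners, then $|R\cap L|\ge1$.* Otherwise, pushing $T$ across $R$ removes two points from an edge.

(ii) *If $R$ has no corners, then $|R\cap L|\ge2$.* By Lemma 1, $\partial R$ bounds a disc $\Delta\subset T$, so $|R\cap L|$ is even. If it is zero, then $\Delta$ misses $L$. The sphere $R\cup\Delta$ then bounds a ball in $X$ or $Y$ disjoint from $L$. Pushing $\Delta$ across this ball contradicts minimality.

**Step 2: counting.** Define the index of a piece by
$$\iota(R)=\chi(R)-\tfrac14\,\#\{\text{corners of }R\},$$
and put $\iota^-(R)=\max(0,-\iota(R))$. The index is additive under cutting, so the indices of the pieces of a page $P$ sum to $1/2$.

A piece containing exactly one vertex has index at most $1/4$. A piece containing both has index at most $1/2$. Any other piece of positive index is as in (i) or (ii), so its index is at most $\frac12|R\cap L|$. Two pieces of this last kind cannot be adjacent, since their union would then be all of $P$.

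So the positive indices in $P$ sum to at most $\frac12+\frac12|L\cap P|$. Summing over the pages gives
$$\sum_R\iota^-(R)\le\tfrac12\ell(L).\tag{2}$$

**Step 3: a surface.** By Lemma 1, for each $i$ some curve of class $\lambda$ on $T$ misses the ball $V_i$. Every loop in $Y\cap V_i$ has linking number zero with this curve, so it is null-homotopic in $Y$. The connected double cover of $Y$ therefore has a section $s_i$ over $Y\cap V_i$.

Let $F$ be the union, over all $i<j$, of the pieces in $Y\cap P_{ij}$ on which $s_i\ne s_j$. Along an edge, $F$ contains zero or two of the three adjacent pieces. At a vertex it contains none, or else three or four that form a disc there. Thus $F$ is a properly embedded surface in $Y$. Giving every corner a right angle, the Gauss–Bonnet formula shows that each component $F_0$ satisfies
$$\chi(F_0)\ge\sum_{R\subset F_0}\iota(R)\ge-\sum_{R\subset F}\iota^-(R).$$

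The loop $\mu$ does not lift to the double cover, so it crosses $\partial F$ an odd number of times. Some component $F_0$ therefore satisfies the hypothesis of Lemma 6, for some $a$ and $b$. Since $q_J/p_J=q/p$,
$$|F\cap J|\ge|aq_J-bp_J|\ge p_J\,\Big|\frac qp-\frac ba\Big| .$$
Together with Lemma 6, this gives
$$\frac qp\le2+2\sum_{R\subset F}\iota^-(R)+\frac{|F\cap J|}{p_J}.\tag{3}$$

**Step 4: averaging.** Replace each $s_i$ by the opposite section independently with probability $1/2$. Each piece in $Y$ then belongs to $F$ with probability $1/2$. Each point of $J$ on a page lies in exactly one such piece. Take expectations in (3) and use (2). ∎

**Proof of Theorem B.** The second statement was proved in Section 4. For the first, suppose $u(p,q)\le p-1$. By Lemma 3 and (1), there is a foam with small balls and $\ell(L)\le4(p-1)$. Proposition 7 with $J=L$ gives
$$q\le2p+\tfrac12(p+1)\,\ell(L)\le2p+2(p^2-1)<2p(p+1).\qquad∎$$

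## 6. The lower bounds in Theorem C

Let $m\ge2$. Any $k$ components of $T(p,mp)$ form a copy of $T(k,mk)$.

**Lemma 8.** *Let $J_1\cup J_2\cup J_3=T(3,3m)$. Let $B_2,B_3$ be balls whose intersection is a disc $D$ in their boundaries. Suppose that $J_1\subset B_2\cup B_3$, and that $(J_2\cup J_3)\cap B_i$ is a single arc of $J_i$ for $i=2,3$. Then $|J_1\cap D|\ge2m$.*

*Proof.* The group of $J_2\cup J_3$ is $\langle a,b\mid(ab)^m=(ba)^m\rangle$, where $a,b$ are meridians of $J_2,J_3$. The core of $Y$ represents $ab$, so $J_1$ represents $(ab)^m$.

The arc in $B_i$ is unknotted, because $J_i$ is an unknot. Hence $J_1$ also represents a word
$$\alpha^{i_1}\beta^{j_1}\cdots\alpha^{i_k}\beta^{j_k},\qquad 2k\le|J_1\cap D|,\tag{4}$$
where $\alpha,\beta$ are conjugates of $a,b$. Both exponent sums equal $m$. So after cyclic reduction, $k\ge1$ and all exponents are nonzero.

Put $\kappa=2\cos(\pi/(2m))$. The Hecke group in $PSL_2(\mathbb R)$ is generated by $\sigma(z)=-1/z$ and $\tau(z)=z+\kappa$. It has defining relations $\sigma^2=(\tau\sigma)^{2m}=1$ and fundamental domain $\{|z|\ge1,\ |\operatorname{Re}z|\le\kappa/2\}$ [H]. Consequently each element outside $\langle\tau\rangle$ moves $\{\operatorname{Im}z>1\}$ off itself, so its lower-left entry has absolute value at least 1.

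The homomorphism $a\mapsto\tau$, $b\mapsto\sigma\tau\sigma$ kills $(ab)^m$. Up to simultaneous conjugation it sends $\alpha,\beta$ to $\tau$ and $h\tau h^{-1}$, where $h$ is a word with an odd number of letters $\sigma$. So $h\notin\langle\tau\rangle$, and its lower-left entry $c$ satisfies $|c|\ge1$. After conjugating by a real translation and a dilation, the images of $\alpha$ and $\beta$ are
$$\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-t&1\end{pmatrix},\qquad t=|c|\kappa\ge\kappa .$$

The word (4) in these matrices equals $\pm I$. Apply its factors, from right to left, to the column vector $(z_1,z_0)=(1,0)$. Each factor replaces one coordinate, by the rule $z_{s+1}=z_{s-1}+e_stz_s$ with $e_s$ a nonzero integer. At the end $z_{2k}=0$. Thus
$$t|z_s|\le|z_{s-1}|+|z_{s+1}|\qquad(1\le s\le2k-1).$$
Multiplying by $\sin(\pi s/(2k))$ and summing gives $t\le2\cos(\pi/(2k))$. Since $t\ge\kappa$, we get $k\ge m$. ∎

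Now suppose $n=u(p,mp)<p$. Put $y=p-n$ and apply Lemma 3. For a component $J$, let $v_i(J)=\frac12|J\cap\partial H_i|$ and $|v|=v_1+\dots+v_4$. By Lemma 1 no component lies inside an $H_i$. So $v_i(J)$ is the number of arcs of $J$ in $H_i$, and $v(J)$ has at least two nonzero entries. Moreover,
$$\sum_Jv_i(J)\le n\qquad(i=1,\dots,4).\tag{5}$$

Say that $J$ *misses* $i$ if $v_i(J)=0$. Call $J$ an *$(i,j)$-digon* if $v_i(J)=1$ and $v(J)$ has support $\{i,j\}$. Write $i\to j$ if there is an $(i,j)$-digon and also a component with $v_i=1$ and $v_j=0$.

**Claim.** *If $1\to2$, then every component with $v_1=0$ has $v_2\ge m$ and $v_3+v_4\ge m$.*

Let $J_1$ be such a component. Let $J_2$ be the digon, and let $J_3$ be the component with $(v_1,v_2)=(1,0)$. Apply Lemma 8 to two splittings of the ball $\{x_1\le0\}$. In the first take $B_2=\{x_1\le0\le x_2\}$, and in the second take $B_2=\{x_1,x_3,x_4\le0\}$. In both, $B_3$ is the closure of the rest. The hypotheses hold because $\sum x_i=1$. The number $|J_1\cap D|$ is at most $2v_2(J_1)$ in the first splitting, and at most $2(v_3+v_4)(J_1)$ in the second. This proves the claim.

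### Case 1: there is an arrow

Say $1\to2$. Let $\mathcal D$ be the set of $j$ for which a $(1,j)$-digon exists. Then $1\to j$ for all $j\in\mathcal D$, since for $j\ne2$ the $(1,2)$-digon has $v_1=1$ and $v_j=0$. After relabelling, choose weights $w$ as follows.

| $\mathcal D$ | $w$ |
|---|---|
| $\{2\}$ | $(3m-2,\ 2,\ 1,\ 1)$ |
| $\{2,3\}$ | $(3m-1,\ \frac32,\ \frac32,\ 0)$ |
| $\{2,3,4\}$ | $(3m-1,\ 1,\ 1,\ 1)$ |

Every component satisfies $w\cdot v\ge3m$:

- If $v_1=0$, this follows from the claim.
- If $v_1=1$, then either $v_j\ge1$ for some $j\in\mathcal D$, or $\mathcal D=\{2\}$ and $v_3,v_4\ge1$.
- If $v_1\ge2$, then $w\cdot v\ge6m-4\ge3m$.

The weights sum to $3m+2$, so (5) gives $3mp\le(3m+2)n$. This proves all the required lower bounds in this case.

### Case 2: there is no arrow

Suppose some component has $|v|=2$, say $v=(1,1,0,0)$. By (5), another component has $v_1+v_2\le1$. The two are linked, so the second must meet the ball $H_1\cup H_2$. This gives $1\to2$ or $2\to1$, a contradiction.

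Hence $|v|\ge3$ for every component, and (5) gives $4n\ge3p$. This proves the bound $3p/4$ and settles $m=2$.

It remains to show that $n/y\ge3m/2$ when $m\ge40$, since this is equivalent to $(3m+2)n\ge3mp$. We use the following observation.

$(*)$ *Let $e\ge0$ be a function on the components. There is a set of at most two components that between them miss 3 and 4, and on which $e$ sums to at most $\frac1y\sum_Je(J)$.*

Indeed, by (5) each index is missed by at least $y$ components. So there are $y$ pairwise disjoint sets of the required kind, and we take the one with the smallest sum.

We now construct a sublink $L'$ whose components between them miss all four indices, a component $J_0\subset L'$, and a random ordering of the $H_i$, such that
$$\mathbb E\,\ell(J_0)\le3,\qquad\mathbb E\,\ell(L')\le n/y+13.\tag{6}$$
Since $4n<4p$, there are components with $|v|=3$.

**(a) The components with $|v|=3$ miss at least two indices between them,** say 1 and 2. Choose at most two of them that do so, and let $J_0$ be one of these. The function $e=|v|-3\ge0$ has total at most $4n-3p=n-3y$. Add the components given by $(*)$ to form $L'$. Then
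$$\sum_{J\subset L'}|v(J)|\le12+(n/y-3).$$
With a uniformly random ordering, (1) gives (6).

**(b) Otherwise,** after relabelling, every component with $|v|=3$ has $v=(0,1,1,1)$. Let $J_0$ be one of them, and put $s=v_2+v_3+v_4$.

A component with $s=1$ would be a $(j,1)$-digon, and together with $J_0$ it would give $j\to1$. So $s\ge2$ for every component. Also $s=2$ forces $v_1\ge2$. Hence $e=v_1+2s-6$ is nonnegative, and its total is at most $7n-6p=n-6y$.

Since $3n<3p$, some component has $s=2$. It misses one of the indices $2,3,4$, say 2. Form $L'$ from this component, $J_0$, and the components given by $(*)$. On the latter, $2s$ sums to at most $12+(n/y-6)$.

Order the half-spaces with $H_1$ last and the others uniformly at random. Points of $L\cap\partial H_1$ then lie on no page, so $\ell(J)\le2s(J)$ for all $J$. As $J_0$ is disjoint from $H_1$, the argument for (1) gives $\mathbb E\,\ell(J_0)\le3$. Thus $\mathbb E\,\ell(L')\le3+4+(n/y+6)$, which is (6).

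In both (a) and (b), each ball $V_i\subset H_i$ is disjoint from some component of $L'$. Every loop in $V_i$ has linking number zero with that component, so $V_i$ is small for the torus link $L'$. Apply Proposition 7 to $L'$ and $J_0$, and take expectations:
$$m\le2+\tfrac12(n/y+13)+\tfrac32 .$$
Hence $n/y\ge2m-20$, which is at least $3m/2$ for $m\ge40$. This completes the proof of Theorem C. ∎
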